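\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\bs\boldsymbol
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\bD}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bg}{\bs g}
\newcommand{\bU}{\bs U}
\newcommand{\bX}{\bs X}
\newcommand{\be}{\bs e}
\newcommand{\bn}{\bs n}
\newcommand{\bt}{\bs\tau}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Lagrange multipliers and force chains in thick flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

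\begin{abstract}
The extra viscosity of an incompressible thick fluid is the Lagrange multiplier of a pointwise bound on the deformation rate. It was only known to exist as a finitely additive measure. We study whether it is a function, for viscous and inviscid flows. In every dimension we prove that the constitutive law holds pointwise with respect to a Radon measure, and that the pressure is a measure too. For plane flows with a spatially uniform threshold, the singular part of any multiplier is a superposition of force chains: $C^1$ arcs of constant tension which follow a principal direction of the deformation rate and run from wall to wall. Hence the viscosity is integrable when the thick region contains no such arc, and the Cauchy problem in the plane has solutions with integrable viscosity for data of any size. Force chains do occur: with a constant threshold, a bounded force and no-slip conditions, we construct a smooth flow whose extra viscosity is necessarily the length measure of a curve.
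\end{abstract}

\maketitle

\section{Introduction}

Concentrated suspensions may thicken so abruptly that, in an idealised description, their shear rate never exceeds a critical value. This leads to the thick fluids of \cite{R}, whose deformation rate $\bD\bu=\frac12(\nabla\bu+\nabla^T\bu)$ is bounded in the Euclidean norm by a threshold $\psi>0$. The steady Stokes problem was analysed in \cite{DS} and the Navier--Stokes problem in \cite{R}. Rodrigues and Santos \cite{RS} have recently treated viscous and inviscid flows with variable thresholds, and compressible versions of the model are studied in \cite{BBS}.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $Q_T=\Omega\times(0,T)$ and let $\nu\ge0$. The velocity $\bu$, the pressure $p$ and the extra viscosity $\lambda$ should satisfy
\begin{equation}\label{sys}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu-\nabla\cdot\big((\nu+\lambda)\bD\bu\big)+\nabla p=\bs f,\qquad\nabla\cdot\bu=0,\\
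|\bD\bu|\le\psi,\qquad\lambda\ge0,\qquad\lambda\,(\psi-|\bD\bu|)=0,
\end{cases}
\end{equation}
with $\bu=\bs0$ on $\partial\Omega$ and $\bu(0)=\bu^0$. The existence theory deals with a variational inequality from which $\lambda$ and $p$ have been eliminated. We set
\[
\mathbb V_2=\{\bv\in\bs H^1_0(\Omega):\nabla\cdot\bv=0\},\qquad
\K_{\psi(t)}=\{\bv\in\mathbb V_2:|\bD\bv|\le\psi(t)\text{ a.e.}\}.
\]
A \emph{strong solution} is a field $\bu\in H^1(0,T;\bs L^2(\Omega))$ such that $\bu(0)=\bu^0$, $\bu(t)\in\K_{\psi(t)}$ and, for a.e.\ $t$,
\begin{equation}\label{VI}
\nu\int_\Omega\bD\bu:\bD(\bv-\bu)\ge\int_\Omega\bg\cdot(\bv-\bu)\quad\forall\bv\in\K_{\psi(t)},
\qquad\bg:=\bs f-\partial_t\bu-(\bu\cdot\nabla)\bu .
\end{equation}

To return from \eqref{VI} to \eqref{sys} one has to give a meaning to $\lambda$. In \cite{ARS} and \cite[Section 4]{RS} it is obtained as a charge, that is, an element of $L^\infty(Q_T)'$. For the scalar constraint $|\nabla u|\le\psi$ of elastoplastic torsion and optimal transport, the multiplier is known to be a function under natural hypotheses \cite{Br72,DEP,AS}. As noted in the survey \cite[Section 2.3]{RS19}, nothing comparable was known for other differential operators. Integrable stresses have been obtained for smooth limiting laws without a pressure, see \cite{BBMS,BHM}. In this work we ask whether the viscosity of a thick fluid is a function. The answer is negative in general, and for plane flows we identify the only obstruction.

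In Section 2 we show that every multiplier induces Radon measures $\lambda_t$ such that $\bD\bu(t)$ has a precise value of norm $\psi$ at $\lambda_t$-almost every point. In Section 3 we prove that the pressure is a measure, although the Calder\'on--Zygmund estimates fail in $L^1$, and that its singular part is $\lambda_t^s$ times an eigenvalue of $\bD\bu$. These results hold in all dimensions.

Section 4 contains the main result, Theorem \ref{chains}: \emph{if $d=2$ and $\psi=\psi(t)$, the singular part $\lambda^s_t$ is a superposition of length measures of $C^1$ arcs which lie in the thick region $\{|\bD\bu|=\psi\}$ and have both ends on $\partial\Omega$.} We call these arcs force chains. In their absence \eqref{sys} holds with an integrable viscosity and a locally integrable pressure. In particular we solve \eqref{sys} in this sense in the whole plane (Theorem \ref{cauchy}). In Section 5 we show that the obstruction is real: for a constant threshold and a bounded force, $\lambda_t$ can be purely singular while $\bu$ is smooth (Theorem \ref{example}). With variable thresholds this happens in every dimension, and in the plane it happens with $C^\infty$ data.

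The estimate of Section 2 is a nonlocal form of the weighted second derivative estimates used in plasticity \cite{BF} and in \cite{BBMS}. In \cite{BBMS} interior concentrations are then removed by multiplying the stress by a scalar truncation. Our examples show that the pressure makes such a conclusion false here. We apply instead functions of a matrix to the whole Cauchy stress, which gives positive tensors to which Serre's compensated integrability \cite{Se} applies. In the plane we also use the decomposition of vector measures by Bonicatto and Gusev \cite{BG}. The link between vorticity and turning angle in Section 4 is a kinematic analogue of Hencky's relations for slip lines \cite{Hill}. Stresses carried by curves are familiar from Michell trusses \cite{BGS}.

\section{The multiplier as a measure}

We assume throughout that
\begin{gather}
\psi\in W^{1,\infty}(\R^d\times(0,T)),\qquad\nabla^2\psi\in L^\infty,\qquad0<\psi_*\le\psi\le\psi^*,\label{H1}\\
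\bs f\in\bs L^2(Q_T),\quad\bu^0\in\K_{\psi(0)},\quad\text{and, if }\nu=0,\ \bD\bs f\text{ is a finite measure in }Q_T.\label{H2}
\end{gather}
Let $\bu$ be any strong solution; one exists by \cite[Theorem 2.1]{RS}. We extend it by zero and write $A=\bD\bu$. By the Korn and Sobolev inequalities on unit balls, $\bu$ is continuous in $\R^d\times[0,T]$ and
\begin{equation}\label{uloc}
\|\bu\|_\infty+\sup_{z,t}\|\nabla\bu(t)\|_{L^2(B_1(z))}\le C\big(\psi^*+\|\bu\|_{L^\infty(0,T;L^2)}\big).
\end{equation}

Let $\mathscr X=\{\bv\in L^2(0,T;\mathbb V_2):\bD\bv\in\bs L^\infty(Q_T)\}$. A \emph{multiplier} is a charge $\Lambda\in L^\infty(Q_T)'$ such that
\begin{equation}\label{mult}
\Lambda\ge0,\quad\Lambda(\psi-|A|)=0,\quad
\langle\Lambda,A:\bD\bv\rangle+\nu\int_{Q_T}A:\bD\bv=\int_{Q_T}\bg\cdot\bv\quad\forall\bv\in\mathscr X.
\end{equation}
This is the notion of \cite{ARS,RS}, written for a space of test functions that contains $\bu$, as is needed to recover \eqref{VI}. Every strong solution has a multiplier. Indeed, $\bu$ maximises $\bv\mapsto\int_{Q_T}(\bg\cdot\bv-\nu A:\bD\bv)$ in $\mathscr X$ under the convex constraint $\frac12(|\bD\bv|^2-\psi^2)\le0$ in $L^\infty(Q_T)$. Slater's condition holds at $\bv=\bs0$, and \eqref{mult} is the Kuhn--Tucker condition \cite[Section 8.3]{Lu}.

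Testing with $\phi(t)\bu$ gives $\langle\Lambda,\phi\psi^2\rangle=\int_0^T\phi m\,dt$, where
\begin{equation}\label{mass}
0\le m(t)\le\|\bs f(t)-\partial_t\bu(t)\|_2\|\bu(t)\|_2 .
\end{equation}
Hence the restrictions of $\Lambda$ and $\Lambda A$ to continuous functions are measures of the form $\lambda_t\,dt$ and $N\lambda_t\,dt$. Here $\lambda_t(\overline\Omega)\le\psi_*^{-2}m(t)$, and $N$ is a symmetric trace free Borel field with $|N|\le\psi$. From now on $\lambda_t$ is restricted to $\Omega$. Since $A$ need not be continuous, the relation between $N$ and $A$ has still to be found.

For a kernel $k$ we write $k_\eps=\eps^{-d}k(\cdot/\eps)$. We use the probability density $\rho(z)=e^{-|z|}/(|\mathbb S^{d-1}||z|^{d-1})$ and, omitting $t$, we set
\[
I_\eps(y,M)=\frac1{\eps^2}\int\rho_\eps(y-x)|A(x)-M|^2dx,\qquad
J_\eps=\frac1{\eps^2}\,\rho_\eps*(\psi^2-|A|^2)\ge0 .
\]

\begin{theorem}\label{basic}
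Assume \eqref{H1} and \eqref{H2}. For every multiplier, every nonnegative $\zeta\in C_c^\infty(\Omega)$ and $0<\eps\le1$,
\begin{equation}\label{key}
\int_0^T\!\!\int\zeta^2\Big(I_\eps(y,N)+J_\eps+\frac{\psi^2-|N|^2}{\eps^2}\Big)d\lambda_t\,dt+\nu\int_{Q_T}\zeta^2I_\eps(y,A(y))\le C .
\end{equation}
The constant depends only on $\zeta,\psi,\nu,T$, the norms of $\bs f$ in \eqref{H2} and $\|\bu\|_{H^1(0,T;L^2)}$. Consequently, for a.e.\ $t$, $\lambda_t$-almost every point is a Lebesgue point of $\nabla\bu(t)$ at which $\bD\bu=N$ and $|\bD\bu|=\psi$.
\end{theorem}

\begin{proof}
Let $K\in L^1(\R^d)$ be the radial function with $\nabla K=\rho\,z/|z|$. Then $\Delta K=\delta_0-\rho$ and $|\nabla K_\eps|=\rho_\eps/\eps$. The field $\bU=K_\eps*\bu$ is solenoidal and $\Delta\bU=\eps^{-2}(\bu-\rho_\eps*\bu)$. The second derivatives of a field are linear combinations of the first derivatives of its symmetric gradient. As $\int\nabla K=0$, we get
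\begin{equation}\label{hess}
|\nabla^2\bU(y)|\le C\,I_\eps(y,M)^{1/2}\qquad\text{for every matrix }M .
\end{equation}
With $\eta=\zeta^2$ and summation over $k$, define
\[
v_i=\eta\,\Delta U_i-\partial_k\eta\,\partial_iU_k+\partial_{ik}\eta\,U_k-\Delta\eta\,U_i .
\]
Differentiating, we find $\nabla\cdot\bv=0$ and $\bD\bv=\eta\,\eps^{-2}(A-\rho_\eps*A)+E$, where
\[
E=\nabla\eta\odot\Delta\bU-\partial_k\eta\,\nabla^2U_k+U_k\nabla^2\partial_k\eta-\nabla\Delta\eta\odot\bU-\Delta\eta\,\bD\bU
\]
and $\odot$ is the symmetrised tensor product. The skew part of $\nabla\bU$, for which we have no uniform bound, does not appear. Thus $\bv\in\mathscr X$, the fields $E$ and $\rho_\eps*A$ are continuous in $(y,t)$, and $|E|\le C\zeta I_\eps(y,M)^{1/2}+C$ on $\supp\zeta$.

We insert $\bv$ in \eqref{mult}. The first term equals
\[
\int_0^T\!\!\int\big(\eta\,\eps^{-2}(\psi^2-N:\rho_\eps*A)+N:E\big)\,d\lambda_t\,dt .
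\]
Expanding the squares gives
\begin{align}
2(\psi^2-N:\rho_\eps*A)&=\eps^2\big(I_\eps(y,N)+J_\eps\big)+(\psi^2-|N|^2)+(\psi^2-\rho_\eps*\psi^2),\label{sq}\\
2(|A|^2-A:\rho_\eps*A)&=\eps^2I_\eps(y,A(y))+(|A|^2-\rho_\eps*|A|^2).\notag
\end{align}
Since $\rho$ is even, $\|\psi^2-\rho_\eps*\psi^2\|_\infty+\|\eta-\rho_\eps*\eta\|_1\le C\eps^2$, so the last term of each line gives a bounded contribution. The terms with $E$ are absorbed by Young's inequality, and $\bv-\eta\Delta\bU$ is bounded in $L^2$ by \eqref{uloc}. Therefore the left hand side of \eqref{key} is at most
\[
C+4\Big|\int_{Q_T}\eta\,\bg\cdot\Delta\bU\Big| .
\]
If $\nu>0$, this integral is also absorbed, by \eqref{hess}.

Let $\nu=0$. As $\Delta\bU=2\nabla\cdot\bD\bU$ and $\bD\bU$ is bounded, \eqref{H2} shows that $\int\eta\bs f\cdot\Delta\bU$ is bounded. With $\dot\bu=\partial_t\bu+(\bu\cdot\nabla)\bu$ and $\delta_h\bu=\bu(\cdot+h)-\bu$, the remaining part is
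\[
\iint\eta\,\dot\bu\cdot\Delta\bU=\frac1{2\eps^2}\int\rho_\eps(h)\iint\big(\eta\,\delta_h\dot\bu+\dot\bu(\cdot+h)\,\delta_h\eta\big)\cdot\delta_h\bu\;dh,
\]
where the double integrals are over $\R^d\times(0,T)$. Now
\[
\delta_h\dot\bu\cdot\delta_h\bu=\tfrac12(\partial_t+\bu\cdot\nabla)|\delta_h\bu|^2+\delta_h\bu\cdot A(\cdot+h)\,\delta_h\bu .
\]
After an integration by parts, \eqref{uloc} bounds the inner integral by $C|h|^2$. This proves \eqref{key}.

Letting $\eps\to0$ we get $|N|=\psi$ almost everywhere for $\lambda_t\,dt$. By \eqref{key}, the function
\[
I^*(y)=\sum_{j\ge0}2^{-j/2}I_{2^{-j}}(y,N(y))
\]
belongs to $L^1_{loc}(\lambda_t)$ for a.e.\ $t$. Since $\rho$ is bounded below on $B_1$, Korn's inequality gives, for $r\le1$,
\begin{equation}\label{camp}
\fint_{B_r(y)}\big|\nabla\bu-(\nabla\bu)_{B_r(y)}\big|^2\le C\fint_{B_r(y)}|A-N(y)|^2\le Cr^{3/2}I^*(y).
\end{equation}
Summing over dyadic radii, we see that each $y$ with $I^*(y)<\infty$ is a Lebesgue point of $\nabla\bu$, with $A(y)=N(y)$.
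\end{proof}

From now on $\nabla\bu$ and $A$ denote the precise representatives, $I_\eps(y)=I_\eps(y,A(y))$ and $\mu=\nu\,dx+\lambda_t$. We call $t$ a \emph{good time} if $\bg(t)\in\bs L^2_{loc}$, the last assertion of Theorem \ref{basic} holds, and:
\begin{enumerate}
\item[(a)] $\int A:\bD\bv\,d\mu=\int\bg\cdot\bv$ for all solenoidal $\bv\in\bs C_c^\infty(\Omega)$;
\item[(b)] along some sequence $\eps\to0$, $I_\eps$ is bounded in $L^1_{loc}(\mu)$ and $J_\eps$ in $L^1_{loc}(\lambda_t)$;
\item[(c)] $I^*\in L^1_{loc}(\lambda_t)$.
\end{enumerate}
Almost every time is good. For (b), apply Fatou's lemma to a weighted sum of the estimates \eqref{key} over an exhaustion of $\Omega$. When working at a good time we write $\lambda=\lambda_t$, and $\eps$ runs along the sequence in (b).

\section{The pressure and the singular stress}

Fix a good time. By (a) and de Rham's theorem there is a distribution $p$ such that the Cauchy stress satisfies
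\begin{equation}\label{cauchystress}
\nabla\cdot\sigma=-\bg\quad\text{in }\Omega,\qquad\sigma=A\mu-p\,\Id .
\end{equation}
The superscripts $a$ and $s$ denote the density and the singular part of a measure with respect to $dx$. Functions of a symmetric matrix are defined through its eigenvalues. In particular $\sigma^s_\pm$ will be the positive and negative parts of $\sigma^s$ in this sense.

\begin{lemma}\label{chain}
Let $S=mM-q\,\Id$, where $m\ge0$, $q$ and the symmetric matrix $M$ are smooth. Let $F\in C^\infty(\R)$ with $|F'|\le1$. Then
\[
\nabla\cdot F(S)=F'(S)\,\nabla\cdot S+\bs R,\qquad|\bs R|\le C\,m|\nabla M| .
\]
More precisely, in an orthonormal basis which diagonalises $M$ at a given point,
\begin{equation}\label{rem}
R_i=m\sum_{j\ne i}\big(F[s_i,s_j]-F'(s_i)\big)\partial_jM_{ij}
\end{equation}
at that point. Here the $s_i$ are the eigenvalues of $S$ and $F[s,s']$ is the divided difference, with $F[s,s]=F'(s)$.
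\end{lemma}

\begin{proof}
By the Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}, $\partial_kF(S)_{ij}=F[s_i,s_j]\,\partial_kS_{ij}$ at the given point. There $M_{ij}=0$ for $i\ne j$, so $\partial_jS_{ij}=m\,\partial_jM_{ij}$ for $i\neq j$.
\end{proof}

The remainder contains no derivative of $m$ or $q$, which will be the regularised viscosity and pressure.

\begin{theorem}\label{pressure}
Assume \eqref{H1} and \eqref{H2}, and let $d\ge2$. For every multiplier, at every good time:
\begin{enumerate}
\item[i)] $p$ is a Radon measure in $\Omega$, and $|\det\sigma^a|^{1/(d-1)}\in L^1_{loc}(\Omega)$;
\item[ii)] $p^s=a\lambda^s$, where $a(y)$ is an eigenvalue of $\bD\bu(y)$ for $\lambda^s$-a.e.\ $y$;
\item[iii)] $\nabla\cdot\sigma^s_\pm=\bs H_\pm\lambda^s$ with $\bs H_\pm\in\bs L^2_{loc}(\lambda^s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: regularisation.} Fix a ball $\omega\Subset\Omega$ and $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline\omega$. Let $\varrho(z)=c\exp(-2\sqrt{1+|z|^2})$ have integral one. Then $|\nabla\varrho|\le2\varrho\le C\rho$. Define
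\[
\mu_\eps=\varrho_\eps*(\zeta\mu),\quad\mu_\eps M_\eps=\varrho_\eps*(\zeta A\mu),\quad p_\eps=\varrho_\eps*(\zeta p),\quad\sigma_\eps=\mu_\eps M_\eps-p_\eps\Id .
\]
We have $\mu_\eps>0$ unless $\zeta\mu=0$, in which case we put $M_\eps=0$. The distribution $\sigma\nabla\zeta$ is supported away from $\overline\omega$ and $\varrho$ is a Schwartz function. Hence $\nabla\cdot\sigma_\eps\to-\bg$ in $\bs L^2(\omega)$.

The mean value $M_\eps(x)$ minimises the quadratic deviation. Comparing it with $A(x)$ and using (b),
\begin{equation}\label{var}
\iint\varrho_\eps(x-y)|A(y)-M_\eps(x)|^2\zeta(y)\,d\mu(y)\,dx\le C\eps^2\int\zeta I_\eps\,d\mu\le C\eps^2 .
\end{equation}
Moreover $\mu_\eps\partial_kM_\eps(x)=\int\partial_k\varrho_\eps(x-y)(A(y)-M_\eps(x))\zeta\,d\mu(y)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{fisher}
\int\mu_\eps|\nabla M_\eps|^2\le C .
\end{equation}

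\emph{Step 2: the pressure.} Let $B\Subset\omega$ be a ball and let $0\le\chi\in C_c^\infty(B)$ have integral one. If smooth functions satisfy $\nabla q=\nabla\cdot\Xi+\bs h$ in $\omega$, then
\begin{equation}\label{weak}
\Big\|q-\int\chi q\Big\|_{L^{1,\infty}(B)}\le C\big(\|\Xi\|_{L^1(\omega)}+\|\bs h\|_{L^1(\omega)}\big).
\end{equation}
To see this, take $\chi'\in C_c^\infty(\omega)$ equal to $1$ near $\overline B$, and let $q_1$ be the Newtonian potential of $\nabla\cdot(\nabla\cdot(\chi'\Xi)+\chi'\bs h)$. It is bounded in weak $L^1$ on $B$ by the Calder\'on--Zygmund theorem, and it is bounded as a distribution. Near $\overline B$ the function $q-q_1$ is harmonic, with a gradient that is bounded as a distribution, hence uniformly on $B$. This gives \eqref{weak}.

Take $F(s)=\sqrt{1+s^2}$. By Lemma \ref{chain} and \eqref{fisher}, $\nabla\cdot F(\sigma_\eps)$ is bounded in $\bs L^1(\omega)$. Also $|F(\sigma_\eps)-F(p_\eps)\Id|\le\psi^*\mu_\eps$. Thus \eqref{weak} applies, with a bounded right hand side, both to $q=p_\eps$ and to $q=F(p_\eps)$. Since $\int\chi p_\eps$ converges, $p_\eps$ is bounded in $L^{1,\infty}(B)$, and so is $F(p_\eps)$. The second application of \eqref{weak} now shows that the constants $\int\chi F(p_\eps)$ are bounded. As $F(p_\eps)\ge|p_\eps|$ and $\omega$, $\chi$ are arbitrary, $p$ is a Radon measure in $\Omega$.

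\emph{Step 3: the determinant.} For a smooth compactly supported field $P$ of positive semidefinite symmetric matrices, Serre's inequality \cite[Theorem 2.3]{Se} states that
\[
\int(\det P)^{1/(d-1)}\le c_d\|\nabla\cdot P\|_1^{d/(d-1)} .
\]
We apply it to $F(\sigma_\eps)$ times a cut-off function. Since $|\det\sigma_\eps|\le\det F(\sigma_\eps)$, we obtain that
\begin{equation}\label{det}
|\det\sigma_\eps|^{1/(d-1)}\ \text{ is bounded in }L^1_{loc}(\omega).
\end{equation}
Let $\Phi$ be continuous and differ by a bounded function from a continuous, positively $1$-homogeneous $\Phi^\infty$. Then
\begin{equation}\label{resh}
\Phi(\sigma_\eps)\,dx\overset*\rightharpoonup\Phi(\sigma^a)\,dx+\Phi^\infty(\sigma^s)\quad\text{in }\omega .
\end{equation}
This is Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} for the measures $(1,\sigma_\eps)\,dx$, whose total variations converge locally by Jensen's inequality.

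For $\Phi=|\det|^{1/d}$, the limit belongs to $L^{d/(d-1)}_{loc}$ by \eqref{det}. This completes i) and shows that the polar matrix of $\sigma^s=A\lambda^s-p^s\Id$ is singular $|\sigma^s|$-a.e. So $p^s$ has no part singular with respect to $\lambda^s$, and ii) follows.

\emph{Step 4: the positive part.} Let $F_0$ be smooth and convex, with $F_0(s)=0$ for $s\le-1$ and $F_0(s)=s$ for $s\ge1$. For $\ell\ge2$ set $F_\ell=F_0(\cdot-\ell)$. We write $\Lim$ for $\limsup_{\ell\to\infty}\limsup_{\eps\to0}$. By \eqref{resh}, $F_\ell(\sigma_\eps)$ tends to $\sigma^s_+$ when first $\eps\to0$ and then $\ell\to\infty$.

Fix $\bX\in\bs C^1_c(\omega)$. Let $G$ be the subset of $\supp\bX$ where the largest eigenvalue $s_1$ of $\sigma_\eps$ exceeds $\ell-1$. Since $\sigma_\eps\to\sigma^a\in L^1(\omega)$ almost everywhere,
\begin{equation}\label{small}
\Lim\,\ell\,|G|=0 .
\end{equation}
Apply Lemma \ref{chain} to $F_\ell$. In $\supp\bX\setminus G$ both $F_\ell'(\sigma_\eps)$ and $\bs R$ vanish, and $\nabla\cdot\sigma_\eps$ is bounded in $L^2$. Therefore
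\begin{equation}\label{pos}
\Big|\int\nabla\bX:d\sigma^s_+\Big|=\Lim\Big|\int_G\bs R\cdot\bX\Big|\le C\Lim\Big(\int_G|\bX|^2\mu_\eps\Big)^{1/2}.
\end{equation}
The mollifications of $\zeta\mu^a$ are equi-integrable, so the last term is at most $C\|\bX\|_{L^2(\lambda^s)}$. This proves iii) for $\sigma^s_+$. Changing the signs of $\bu$, $p$ and $\bg$ preserves (a)--(c) and gives the result for $\sigma^s_-$.
\end{proof}

Now let $d=2$. At $\lambda$-a.e.\ point, $A=\frac\psi{\sqrt2}(\be\otimes\be-\bn\otimes\bn)$ with orthonormal vectors $\be,\bn$, defined up to sign. By ii), $\lambda^s$ is the sum of two mutually singular measures $\lambda^\pm$ such that
\[
\sigma^s_+=\sqrt2\,\psi\,\be\otimes\be\,\lambda^+,\qquad\sigma^s_-=\sqrt2\,\psi\,\bn\otimes\bn\,\lambda^- .
\]
The next lemma says that the surrounding fluid exerts no force along $\be$ on the singular tension $\sigma^s_+$.

\begin{lemma}\label{normal}
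Let $d=2$. For every ball $\omega\Subset\Omega$ there is $C$ such that
\[
\Big|\int\nabla\bX:d\sigma^s_+\Big|\le C\|\bX\cdot\bn\|_{L^2(\lambda)}\qquad\forall\bX\in\bs C_c^1(\omega).
\]
\end{lemma}

\begin{proof}
We refine \eqref{pos}. Let $s_1\ge s_2$ be the eigenvalues of $\sigma_\eps$, and let $\bn_\eps$ be a unit eigenvector for $s_2$. Set $\kappa=F_\ell'(s_1)-F_\ell[s_1,s_2]\in[0,1]$. By \eqref{rem} and \eqref{fisher},
\[
\Big|\int_G\bs R\cdot\bX\Big|^2\le C\int_G\big(\kappa|\bX|^2+|\bX\cdot\bn_\eps|^2\big)\mu_\eps .
\]
The part $\nu\,dx$ of $\mu$ does not contribute in the limit, by \eqref{small}. For $\lambda$-a.e.\ $y$ we have $|A(y)|\ge\psi_*$, and hence
\[
|\bn_\eps\otimes\bn_\eps(x)-\bn\otimes\bn(y)|\le C|M_\eps(x)-A(y)|,\qquad\psi_*\le|M_\eps(x)|+|M_\eps(x)-A(y)| .
\]
With \eqref{var}, the first inequality gives $\Lim\int_G|\bX\cdot\bn_\eps|^2\mu_\eps\le\int|\bX\cdot\bn|^2d\lambda$. By the second, it remains to prove that $\Lim\int_G\kappa|M_\eps|\mu_\eps=0$.

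In $G$ we have $s_1>\ell-1$, and $F_\ell'=1$ on $[\ell+1,\infty)$. Thus
\[
\sqrt2\,\kappa|M_\eps|\mu_\eps=\kappa(s_1-s_2)=\int_{s_2}^{s_1}\big(F'_\ell(s_1)-F'_\ell(s)\big)ds\le(\ell+1-s_2)_+\le\ell+1+\frac{|\det\sigma_\eps|}{\ell-1}.
\]
We conclude by \eqref{small} and \eqref{det}.
\end{proof}

\section{Force chains and integrable multipliers in the plane}

In this section $d=2$. A \emph{force chain} at time $t$ is a simple open arc $\Gamma\subset\Omega$ of finite length with the following properties:
\begin{itemize}
\item[--] its two end points, which may coincide, lie on $\partial\Omega$;
\item[--] its parametrisation by arc length is in $H^2_{loc}$, hence $C^1$;
\item[--] every point of $\Gamma$ is a Lebesgue point of $\nabla\bu(t)$ at which $|\bD\bu|=\psi$ and the tangent is an eigenvector of $\bD\bu$.
\end{itemize}

\begin{theorem}\label{chains}
Let $d=2$ and $\nu\ge0$, and assume \eqref{H1} and \eqref{H2} with $\psi=\psi(t)$. For every multiplier and a.e.\ $t$,
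\begin{equation}\label{dec}
\lambda^s_t=\int\HH^1\llcorner\Gamma_i\;d\Pi_t(i),
\end{equation}
where $\Pi_t$ is a positive measure and each $\Gamma_i$ is an at most countable disjoint union of force chains. Along each of them the angle $\theta$ of the tangent satisfies
\begin{equation}\label{hencky}
\theta=\frac{\curl\bu}{4a}+\text{constant},
\end{equation}
where $a=\pm\psi/\sqrt2$ is the eigenvalue of $\bD\bu$ in the direction of the tangent.

Suppose that there is no force chain for a.e.\ $t$, as is the case when the thick region stays away from $\partial\Omega$. Then $\lambda\in L^2(0,T;L^1(\Omega))$, $p(t)\in L^1_{loc}(\Omega)$, the first line of \eqref{sys} holds in $\mathscr D'(\Omega)$ for a.e.\ $t$, and the second holds almost everywhere.
\end{theorem}

We fix a good time. By the change of sign used above, it is enough to decompose $\lambda^+$. Multiplying $\bu(t)$ by a constant, we may take $\psi=\sqrt2$. We identify $\R^2$ with $\mathbb C$, choose $\bn=i\be$, and set
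\[
w=\tfrac12\curl\bu,\qquad Z=A_{11}+iA_{12},\qquad W=Z\exp(-iw),\qquad\xi=\be\exp(-iw/2).
\]
At $\lambda$-a.e.\ point $Z=\be^2$ and $W=\xi^2$. Let $\bu_\eps=\varrho_\eps*\bu$, and let $A_\eps,w_\eps,Z_\eps,W_\eps$ be the corresponding quantities for $\bu_\eps$. They converge at every Lebesgue point of $\nabla\bu$.

The line field $\pm\be$ has no preferred orientation. We shall see that $W$ is constant in the direction $\be$, and we use this to choose one. Define $h_0:\mathbb S^1\to\{\pm1\}$ by $h_0(\xi)=1$ if and only if $0\le\arg\xi<\pi$. As $h_0$ is odd,
\[
\bt=h_0(\xi)\,\be
\]
does not depend on the sign of $\be$.

\begin{lemma}\label{orient}
At $\lambda$-almost every point,
\begin{equation}\label{point}
|\nabla^2\bu_\eps|+\eps^{-1}|A_\eps-A|\le CI_\eps^{1/2},\qquad|\partial_{\be}W_\eps|\le C\eps\,(I_\eps+J_\eps).
\end{equation}
Moreover $\nabla\cdot(\bt\lambda^+)=0$ in $\Omega$.
\end{lemma}

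\begin{proof}
The first estimate follows from $\varrho+|\nabla\varrho|\le C\rho$, as in \eqref{hess}. For the second, fix $y$ with $|A(y)|^2=2$ and use the constant frame $(\be(y),\bn(y))$. Since
\[
2-A(y):A(x)=\tfrac12|A(x)-A(y)|^2+\tfrac12\big(2-|A(x)|^2\big)
\]
and $A(y):A_\eps=2(A_\eps)_{ee}$, we have $|\nabla(A_\eps)_{ee}(y)|\le C\eps(I_\eps+J_\eps)$. The identities
\[
\partial_{\be}w_\eps=\partial_{\be}(A_\eps)_{en}-\partial_{\bn}(A_\eps)_{ee},\qquad Z_\eps=Z(y)\big((A_\eps)_{ee}+i(A_\eps)_{en}\big)
\]
give, at $y$,
\[
\exp(iw_\eps)\,\partial_{\be}W_\eps=Z\,(\partial_{\be}+i\partial_{\bn})(A_\eps)_{ee}+i(Z-Z_\eps)\,\partial_{\be}w_\eps .
\]
This proves \eqref{point}.

Let $h\in C^\infty(\mathbb S^1)$ be odd. Let $\chi$ be a smooth bounded function which vanishes near $0$ and equals $1$ near $1$. For $\varphi\in C_c^\infty(\omega)$, with $\omega\Subset\Omega$ a ball, we set
\[
\bX_\eps=\varphi\,\chi(|W_\eps|)\,h(\xi_\eps)\,\be_\eps,\qquad\be_\eps^2=Z_\eps/|Z_\eps|,\quad\xi_\eps=\be_\eps\exp(-iw_\eps/2).
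\]
This field does not depend on the sign of $\be_\eps$, so it is smooth. We have $\bX_\eps\cdot\bn\to0$ boundedly $\lambda$-a.e. Lemma \ref{normal} therefore gives
\[
\int\be\cdot\partial_{\be}\bX_\eps\,d\lambda^+\to0 .
\]
Since $\xi_\eps^2=W_\eps/|W_\eps|$, the derivative of $\chi(|W_\eps|)h(\xi_\eps)$ along $\be$ is bounded by $C|\partial_{\be}W_\eps|$. Since $\partial_{\be}\be_\eps\perp\be_\eps$, where $\chi\ne0$ we have
\[
|\be\cdot\partial_{\be}\be_\eps|\le C|A_\eps-A||\nabla A_\eps|\le C\eps I_\eps .
\]
By \eqref{point} and (b), both contributions tend to zero in $L^1(\lambda\llcorner\omega)$. Only the derivative of $\varphi$ remains, and
\[
\int h(\xi)\,\be\cdot\nabla\varphi\,d\lambda^+=0 .
\]
Finally, $h_0$ is a bounded pointwise limit of smooth odd functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
\emph{Step 1: decomposition into curves.} Choose a point $x_j$ in the interior of each of the finitely many holes of $\Omega$. By Lemma \ref{orient} there are constants $c_j$ and a function $b$ such that
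\[
\bt\lambda^+=\nabla^\perp b+\bs V\quad\text{in }\Omega,\qquad\bs V=\sum_jc_j\frac{x-x_j}{|x-x_j|^2}.
\]
As $\lambda$ is finite and $\Omega$ is Lipschitz, $b\,1_\Omega\in BV(\R^2)$. Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $\overline\Omega$. The finite measure $\bs m=\nabla^\perp(b\,1_\Omega)+\chi\bs V$ extends $\bt\lambda^+$, and its divergence is a finite measure supported outside $\overline\Omega$.

We use the Main Theorem of \cite{BG}. It states that a finite vector measure on $\R^2$ whose divergence is a finite measure can be written as $\bs m=\int\bs m_\gamma\,d\Pi(\gamma)$, with
\[
|\bs m|=\int|\bs m_\gamma|\,d\Pi,\qquad|\nabla\cdot\bs m|=\int|\nabla\cdot\bs m_\gamma|\,d\Pi .
\]
Here $\bs m_\gamma$ is the oriented length measure of a Lipschitz curve $\gamma:[0,1]\to\R^2$ which is injective on $[0,1)$. It follows that $\lambda^+=\int\HH^1\llcorner(\gamma\cap\Omega)\,d\Pi$. It also follows that $\Pi$-a.e.\ curve has unit tangent $\bt$ at $\HH^1$-a.e.\ point of $\gamma\cap\Omega$, and is either closed or has its ends outside $\overline\Omega$. So either $\gamma$ is a Jordan curve contained in $\Omega$, or $\gamma\cap\Omega$ consists of open arcs with both ends on $\partial\Omega$.

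\emph{Step 2: regularity of the curves.} By (b), (c) and Fatou's lemma, $\Pi$-a.e.\ $\gamma$ has the following property. On every compact subarc $\gamma_0\subset\Omega$, \eqref{point} holds $\HH^1$-a.e.\ and
\[
\int_{\gamma_0}I^*\,d\HH^1<\infty,\qquad\liminf_{\eps\to0}\int_{\gamma_0}(I_\eps+J_\eps)\,d\HH^1<\infty .
\]
Let $y$ be \emph{any} point of $\gamma_0$ and let $r$ be small. The set $\gamma_0\cap B_r(y)$ has length at least $r$, so it contains a point $y'$ with $I^*(y')\le C/r$. Applying \eqref{camp} in $B_{2r}(y')$ we get
\[
\fint_{B_r(y)}\big|\nabla\bu-(\nabla\bu)_{B_r(y)}\big|^2\le Cr^{1/2}.
\]
Hence $y$ is a Lebesgue point, and $\nabla\bu_\eps\to\nabla\bu$ everywhere on $\gamma_0$.

By \eqref{point}, along a subsequence, the tangential derivative of $\nabla\bu_\eps$ is bounded in $L^2(\gamma_0)$ and that of $W_\eps$ tends to zero in $L^1(\gamma_0)$. So the restriction of $\nabla\bu$ to $\gamma_0$ is continuous and in $H^1$, and $W$ is a constant of modulus one on $\gamma_0$. In particular $|A|=\psi$ everywhere on $\gamma_0$.

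The number $c=h_0(\xi)\xi$ is determined by $\xi^2=W$, so it is constant too. The unit tangent is therefore
\begin{equation}\label{tangent}
\bt=c\,\exp(iw/2)
\end{equation}
almost everywhere on $\gamma_0$. Thus $\gamma_0$ is of class $H^2$, and its tangent is given by \eqref{tangent} at every point. The square of the tangent is $Z$, so it is an eigenvector of $A$ for the eigenvalue $1$. This also proves \eqref{hencky}.

\emph{Step 3: there are no closed curves.} Suppose that $\gamma$ is a Jordan curve in $\Omega$. It is of class $C^1$, and by \eqref{tangent} its tangent has the continuous single valued argument $w/2+\arg c$. So its rotation index is zero. But the rotation index of a $C^1$ Jordan curve is $\pm1$, by Hopf's theorem \cite{Ho}. This contradiction proves \eqref{dec}.

If there are no force chains, then $\lambda_t^s=0$, and $p^s=0$ by Theorem \ref{pressure}. The last assertion now follows from \eqref{mass}, \eqref{cauchystress} and Theorem \ref{basic}.
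\end{proof}

In the absence of walls the conclusion is unconditional.

\begin{theorem}\label{cauchy}
Let $\Omega=\R^2$, let $\nu\ge0$ and let $\psi>0$ be constant. Assume \eqref{H2}, with $\bu^0$ of compact support. Then there exist
\[
\bu\in H^1\big(0,T;\bs L^2(\R^2)\big),\qquad\lambda\in L^2\big(0,T;L^1(\R^2)\big),\qquad p(t)\in L^1_{loc}(\R^2),
\]
with $\bu(0)=\bu^0$, which solve \eqref{sys} in the sense of Theorem \ref{chains}.
\end{theorem}

\begin{proof}
Let $\bu_R$ be a strong solution in a large disc $B_R$, with a multiplier. Taking $\bv=\bs0$ in \eqref{VI} bounds $\bu_R$ in $L^\infty(0,T;\bs L^2)$, uniformly in $R$. Since $(\bu\cdot\nabla)\bu=2A\bu-\frac12\nabla|\bu|^2$, inequality \eqref{VI} reads
\[
\partial_t\bu_R+\partial\Phi(\bu_R)\ni\bs f-2A_R\bu_R,
\]
where $\Phi=\frac\nu2\|\bD\cdot\|_2^2$ on $\K_\psi$ and $\Phi=+\infty$ elsewhere. The chain rule for convex functionals \cite[Lemme 3.3]{Br73} gives
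\[
\|\partial_t\bu_R\|_2^2\le\|\bs f-2A_R\bu_R\|_2^2+\nu\|\bD\bu^0\|_2^2\le C .
\]
So \eqref{uloc} and \eqref{key} hold uniformly in $R$, and the functions $m$ in \eqref{mass} are bounded in $L^2(0,T)$.

Along a subsequence, $\bu_R\to\bu$ locally uniformly and weakly in $H^1(0,T;\bs L^2)$. The corresponding measures converge weakly$^*$ to limits $\lambda_t\,dt$ and $N\lambda_t\,dt$, with $|N|\le\psi$ and $t\mapsto\lambda_t(\R^2)$ in $L^2(0,T)$. The bound $|A|\le\psi$ and the momentum equation with stress $\nu A+N\lambda_t$ pass to the limit.

Estimate \eqref{key} passes to the limit as well. Its second term is weakly lower semicontinuous. By \eqref{sq} its first term equals $2\eps^{-2}\iint\zeta^2(\psi^2-N:\rho_\eps*A)\,d\lambda_t\,dt$, and $\rho_\eps*A_R\to\rho_\eps*A$ locally uniformly.

Hence almost every time is good, and Theorem \ref{pressure} and Lemma \ref{orient}, which are local, apply. We repeat the proof of Theorem \ref{chains} with $\bs m=\bt\lambda^+$. Now $\nabla\cdot\bs m=0$, so all the curves are closed, and Step 3 shows that $\lambda^+=0$. Likewise $\lambda^-=0$.
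\end{proof}

\section{Flows with singular multipliers}

We now show that force chains occur in the simplest setting. The value of the constant threshold is only a normalisation.

\begin{theorem}\label{example}
Let $\nu\ge0$ and $\psi\equiv\sqrt2$. There exist an annulus $\Omega\subset\R^2$, a smooth arc $\Gamma$ joining its two boundary circles, $\bu^0\in\K_\psi\cap\bs C^\infty(\overline\Omega)$, and a bounded steady force $\bs f$, smooth up to $\Gamma$ from each side, with the following properties. The only strong solution is $\bu(t)\equiv\bu^0$, and every multiplier satisfies
\[
\lambda_t=\HH^1\llcorner\Gamma\qquad\text{for a.e.\ }t .
\]
No locally integrable function $\lambda$ satisfies \eqref{sys} with this velocity.
\end{theorem}

\begin{proof}
\emph{Step 1: a family of flows.} We use polar coordinates $(r,\vartheta)$ and $s=\log r$, and we take $\bu=\nabla^\perp(r^2F(s,\vartheta))$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then $u_r=-rF_\vartheta$, $u_\vartheta=r(2F+F_s)$ and
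\begin{equation}\label{polar}
X:=A_{rr}=-F_\vartheta-F_{s\vartheta},\qquad Y:=A_{r\vartheta}=F_s+\tfrac12(F_{ss}-F_{\vartheta\vartheta}).
\end{equation}
The constraint is $X^2+Y^2\le1$.

Let $k(s)$ be smooth and bounded, with bounded derivatives. Set $\alpha(s)=\int_0^sk$ and $\xi=\vartheta-\alpha(s)$, and let $\Gamma$ be the curve $\xi=0$. Define
\[
c=\frac{1-k^2}{1+k^2},\qquad b=k(c+c'),\qquad Y_1=\tfrac12(b+b'+kc),\qquad Y_0=k(1+c)-Y_1 .
\]
We take $F=F_0(s)+F_1$, where $F_0'+\frac12F_0''=Y_0$ and
\[
F_1(s,\vartheta)=\int_{-\infty}^se^{s'-s}G(s',\vartheta)\,ds',\qquad G=b\cos\xi-c\sin\xi .
\]
Since $F_1+\partial_sF_1=G$ and $\partial_\vartheta^2F_1=-F_1$, we get $X=-G_\vartheta$ and $Y=Y_0+\frac12(G+G_s)$. That is,
\begin{gather*}
(X,Y)=\mathsf N-(1-\cos\xi)\,\mathsf P+\sin\xi\;\mathsf Q,\\
\mathsf N=\big(c,k(1+c)\big),\qquad\mathsf P=(c,Y_1),\qquad\mathsf Q=(c+c')\big(k,-\tfrac12(1-k^2)\big).
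\end{gather*}
Here $\mathsf N=(\cos2\Theta,\sin2\Theta)$, where $\Theta=\arctan k$ is the angle between the radial direction and $\Gamma$. So
\begin{equation}\label{onG}
A=2\,\bt\otimes\bt-\Id\quad\text{on }\Gamma,
\end{equation}
where $\bt$ is the unit tangent pointing to increasing $r$. Since $\mathsf N\cdot\mathsf Q=0$, we also have
\[
1-X^2-Y^2=4\sin^2(\xi/2)\,\mathcal Q,\qquad\mathcal Q=\mathsf N\cdot\mathsf P-\big|\mathsf Q\cos(\xi/2)-\mathsf P\sin(\xi/2)\big|^2 .
\]

We need $\mathcal Q$ in two regimes. If $k$ is constant, then $\mathsf P=c(1,k)$, $\mathsf N\cdot\mathsf P=c$, and
\begin{equation}\label{const}
\mathcal Q=c\Big(\tfrac{3+k^4}4\cos^2\tfrac\xi2+k(1-k^2)\cos\tfrac\xi2\sin\tfrac\xi2+k^2\sin^2\tfrac\xi2\Big).
\end{equation}
The quadratic form in brackets has determinant $k^2(1+k^2)/2$. So for $|k|<1$ we have $\mathcal Q>0$, except at $(k,\xi)=(0,\pi)$.

If instead $\|c\|:=|c|+|c'|+|c''|$ is small at a point, then $Y_1=\frac k2\mathcal Lc+O(\|c\|^2)$ there, and
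\begin{equation}\label{lin}
\mathcal Q=\tfrac12\mathcal Lc+O(\|c\|^2),\qquad\mathcal Lc=c''+2c'+2c .
\end{equation}

\emph{Step 2: the choice of $k$.} We let $k$ pass from $1$ to $-1$ in three pieces. To have $F_1=0$ for large $s$, we shall also arrange that
\begin{equation}\label{close}
\mathcal M:=\int_\R(b+ic)\,e^{s-i\alpha(s)}\,ds=0 .
\end{equation}

For the inner piece, let $\chi_0$ be smooth and nondecreasing, zero exactly for $s\le0$, convex near $0$, and equal to $1$ for $s\ge1$. If $L_0$ is large, $c_-=\chi_0(\cdot/L_0)$ satisfies $\|c_-\|\le C\mathcal Lc_-$. Indeed, all terms are nonnegative where $c_-$ is convex, and elsewhere $c_-$ dominates $|c_-''|$.

For the outer piece, let $\beta\ge0$ be smooth, positive exactly for $s<1$, and a multiple of $e^s$ for $s\le0$. With $\iota=1_{[0,2\pi]}$, set
\[
h=\beta*\iota*\big((1-\cos)\iota\big),\qquad c_+=e^{-s}h .
\]
We normalise $\beta$ so that $c_+=1$ for $s\le0$. Both $c_+$ and $e^s\mathcal Lc_+=h''+h=\beta*\iota*\iota$ are positive exactly for $s<s_1:=1+4\pi$. Near $s_1$ the last function is nonincreasing, and $h(s)=\int_s^{s_1}\sin(s'-s)(h''+h)(s')\,ds'$. Hence $\|c_+\|\le C\mathcal Lc_+$. Since $\int\iota\,e^{is}ds=0$, we also have $\int c_+e^{(1+i)s}ds=0$.

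Choose $\chi_1,\chi_2\in C_c^\infty(0,s_1)$ such that the numbers $z_j=\int\chi_je^{(1+i)s}ds$ are independent over $\R$. For $a=(a_1,a_2)$ in a small closed disc $\mathcal B$ centred at $0$, the function $c_a=c_++a_1\chi_1+a_2\chi_2$ is still positive for $s<s_1$, and $\|c_a\|\le C\mathcal Lc_a$.

The inner piece is defined by $c=\delta c_-$ and $k>0$, and the outer piece by $c=\delta c_a$ and $k<0$. By \eqref{lin}, if $\delta$ is small, then $\mathcal Q>0$ on both pieces wherever $c>0$. Let $k_\delta>0$ be the value of $|k|$ for which $c=\delta$. Let $\mathcal M_0(a)$ be the integral \eqref{close} for the outer piece alone, so that $k=-k_\delta$ for all $s\le0$. As $\delta\to0$, uniformly in $\mathcal B$,
\[
\frac{\mathcal M_0(a)}\delta\longrightarrow\int(-c_a-c_a'+ic_a)\,e^{(1+i)s}ds=2i\,(a_1z_1+a_2z_2).
\]
We fix $\delta$ so small that $\mathcal M_0$ does not vanish on $\partial\mathcal B$ and has nonzero degree.

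The middle piece is $k=k_*(\eps s)$, where $k_*$ is smooth and monotone, and passes from $k_\delta$ to $-k_\delta$ in a bounded interval. On this piece we add to $F$ the term
\[
F_2=\delta'\chi(k)\,q(\xi).
\]
Here $\chi\in C_c^\infty(-k_\delta,k_\delta)$ with $\chi(0)=1$, and $q$ is smooth, $2\pi$-periodic and supported in $|\xi-\pi|<1$ modulo $2\pi$, with $q'(\pi)=-1$.

Consider first constant $k$ with $|k|\le k_\delta$, and $0\le\xi\le2\pi$. Where $|\xi-\pi|\ge1$, $F_2$ vanishes and $\mathcal Q$ has a positive lower bound, by \eqref{const}. Where $|\xi-\pi|\le1$, the function $1-X^2-Y^2$ with $\delta'=0$ is nonnegative and vanishes only at $(k,\xi)=(0,\pi)$. At this point its derivative with respect to $\delta'$ equals $2$, by \eqref{polar}. So it has a positive lower bound for some small $\delta'>0$, which we fix. For $k=k_*(\eps s)$ these quantities change by $O(\eps)$, and we fix $\eps$ so that both remain positive.

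We now translate the inner and middle pieces so that they follow each other to the left of $s=-L$. We join them to the outer piece by the constant value $-k_\delta$. Then $|\mathcal M(a)-\mathcal M_0(a)|\le Ce^{-L}$. For large $L$ the degree is unchanged, so \eqref{close} holds for some $a\in\mathcal B$.

\emph{Step 3: the annulus.} Let $s_0$ be the point where the inner piece begins. Outside $(s_0,s_1)$ we have $F=F_0$, and $\bu$ is a circular flow with angular velocity $2F_0+F_0'$. The derivative of this function is $2Y_0$, with $Y_0=1$ for $s\le s_0$ and $Y_0=-1$ for $s\ge s_1$. So there are $s_-<s_0$ and $s_+>s_1$ with $\int_{s_-}^{s_+}Y_0=0$, and we can choose $F_0$ such that $\bu=\bs0$ for $s=s_\pm$.

Let $\Omega=\{s_-<s<s_+\}$. Then $\bu\in\K_\psi\cap\bs C^\infty(\overline\Omega)$, and the thick region in $\Omega$ is exactly
\[
\mathcal T=\Gamma\cup\{s\le s_0\}\cup\{s\ge s_1\}.
\]

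\emph{Step 4: the force.} Let $\bn=\bt^\perp$ and $\partial_{\bt}\bt=\kappa\bn$, and regard the curvature $\kappa$ as a function of $r$. In $\Omega\setminus\Gamma$ take $0<\xi<2\pi$ and set $\bg_0=-\frac1\pi\nabla(\kappa\xi)$. For smooth $\bv\in\mathbb V_2$, \eqref{onG} and the divergence theorem give
\begin{equation}\label{force}
\int_\Gamma A:\bD\bv\,d\HH^1=2\int_\Gamma\bt\cdot\partial_{\bt}\bv\,d\HH^1=-2\int_\Gamma\kappa\,\bn\cdot\bv\,d\HH^1=\int_\Omega\bg_0\cdot\bv .
\end{equation}
If $\bv\in\K_\psi$, the mollifications $\bv_\eps$ of its zero extension converge uniformly and satisfy $\bt\cdot\partial_{\bt}\bv_\eps\le1$. Integrating by parts along $\Gamma$ and passing to the limit, we get
\[
\int_\Omega\bg_0\cdot\bv\le2\HH^1(\Gamma)=\int_\Omega\bg_0\cdot\bu .
\]
So $\bu$ is a steady solution of \eqref{VI} for
\begin{equation}\label{f}
\bs f=\bg_0+(\bu\cdot\nabla)\bu-\nu\,\nabla\cdot A,
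\end{equation}
and this force satisfies \eqref{H2}. As $\nabla\bu$ is bounded, the energy estimate for the difference of two solutions and Gr\"onwall's inequality show that $\bu$ is the only strong solution with this initial value.

\emph{Step 5: the multiplier.} Let $\lambda$ be a Radon measure carried by $\mathcal T$, such that $\int A:\bD\bv\,d\lambda=\int\bg_0\cdot\bv$ for all solenoidal $\bv\in\bs C_c^\infty(\Omega)$. By Theorem \ref{basic}, this is the case for $\lambda_t$ at every good time. It remains to show that $\lambda'=\lambda-\HH^1\llcorner\Gamma$ vanishes.

In $\{s_0<s<s_1\}$ the measure $\lambda'$ is carried by $\Gamma$, and
\[
\int\big(\partial_{\bt}(\bv\cdot\bt)-\kappa\,\bv\cdot\bn\big)\,d\lambda'=0
\]
for all solenoidal $\bv$ supported there. By prescribing the stream function and its normal derivative on $\Gamma$, we can take for $\bv\cdot\bt$ any test function, and for $\bv\cdot\bn$ any test function of zero mean. Hence $\lambda'=m\HH^1\llcorner\Gamma$ there, with $m$ and $m\kappa$ both constant. Since $\Gamma$ contains a piece of a logarithmic spiral in this region, $m=0$.

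In the two remaining layers $(X,Y)=(0,\pm1)$. By \eqref{polar},
\[
\int(2F_s+F_{ss}-F_{\vartheta\vartheta})\,d\lambda'=0\qquad\forall F\in C_c^\infty(\Omega).
\]
Each Fourier coefficient of $\lambda'$ in $\vartheta$ therefore solves a linear differential equation with constant coefficients on $(s_-,s_+)$. It vanishes on $(s_0,s_1)$, so it is zero.
\end{proof}

With a variable threshold it is easier to produce singular multipliers. Let $\bu\in\mathbb V_2$ be smooth, with $\bD\bu\ne0$ on a compact null set $M$. We can choose a smooth $\psi$ satisfying \eqref{H1} such that $\psi\ge|\bD\bu|$, with equality exactly on $M$. In both examples below there is a positive measure $\lambda$ on $M$ such that $\int A:\bD\bv\,d\lambda=\int\bg_0\cdot\bv$ for smooth $\bv\in\mathbb V_2$, and $\bg_0$ is not a gradient. As in Step 4, $\bu$ is then the only strong solution for the force \eqref{f}. By Theorem \ref{basic}, every multiplier is nonzero and carried by $M$.

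\begin{example}[A closed membrane, in any domain and any dimension]\label{membrane}
Write $x=(x',z)\in\R^{d-1}\times\R$. Let $M$ be the ellipsoid $|x'|=R(z)=b\sqrt{1-z^2}$, with $b^2>d$. For a smooth $a(z)>0$, the field
\[
\big(a(z)x',V(z)\big),\qquad V'=a-a'RR',
\]
stretches all directions tangent to $M$ at the same rate $a$. Its flux through $M$ is a positive multiple of
\[
\int_{-1}^1a\,\big(d\,R^{d-1}-b^2(zR^{d-1})'\big)\,dz .
\]
The weight is negative at $z=0$ and has positive integral, so we can choose $a>0$ with zero flux. The restriction of the field to $M$ then has a smooth solenoidal extension with compact support.

Let $\bn$ be the outer normal. Adding $\nabla\cdot\big(\operatorname{dist}(\cdot,M)^2(\bs t\otimes\bn-\bn\otimes\bs t)\big)$, with $\bs t$ tangential and supported near $M$, changes the gradient on $M$ by $2\bs t\otimes\bn$. So we obtain a field $\bu$ with $\bD\bu=a(\Id-d\,\bn\otimes\bn)$ on $M$. For $\lambda=(d\,a)^{-1}\HH^{d-1}\llcorner M$ and solenoidal $\bv$,
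\[
\int A:\bD\bv\,d\lambda=\int_M\operatorname{div}_M\bv=\int_MH\,\bv\cdot\bn=\int_E\nabla H\cdot\bv .
\]
Here $E$ is the region bounded by $M$, and $H$ is a smooth extension of the sum of the principal curvatures. Thus $\bg_0=1_E\nabla H$. After a dilation and a translation the construction fits in any domain. For $d=2$ it shows that Theorem \ref{chains} fails if $\psi$ depends on $x$.
\end{example}

\begin{example}[An arch, with $C^\infty$ data]
Let $M$ be an arc of the circle $r=1$ which joins the two boundary curves of a smooth doubly connected plane domain. Suppose that these curves are straight near the ends of $M$ and meet it at the angle $\pi/4$. We build $\bu=\nabla^\perp\phi$.

Near each end, in coordinates centred there in which the wall is $y=0$, take $\phi=C_j+y^2(\pm1+\beta x)$. We choose the sign so that $A_{\vartheta\vartheta}>0$, and $\beta$ so that $A_{r\vartheta}=O(y^2)$ along $M$. On $M$ we have $A_{\vartheta\vartheta}=\partial_\vartheta(\phi_r-\phi)$, and the two constants $C_j$ are free. So $\phi$ extends smoothly to $\overline\Omega$, with $\nabla\phi=0$ on $\partial\Omega$ and $A_{\vartheta\vartheta}>0$ on $M$. Let $q$ be smooth, vanish with its gradient on $\partial\Omega$, and equal $-A_{r\vartheta}$ on $M$. Adding $(r-1)^2q$ to $\phi$, we also get $A_{r\vartheta}=0$ on $M$.

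For $\lambda=A_{\vartheta\vartheta}^{-1}\HH^1\llcorner M$, the computation \eqref{force} gives twice the flux of $\bv$ across $M$. Hence $\bg_0=\pm\frac1\pi\nabla\arg(x-x_0)$, with $x_0$ in the hole. Here $\Omega$, $\psi$, $\bs f$ and $\bu$ are all of class $C^\infty$, and the multiplier is purely singular.
\end{example}

\begin{remark}
Two questions remain open for constant thresholds. We do not know whether a force chain can be produced by a $C^\infty$ force. For $d\ge3$, we do not know whether the singular stress described in Theorem \ref{pressure} must reach the wall.
\end{remark}

\end{document}
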